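\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\N{\mathbb N}
\newcommand\hdim{\dim_{\mathrm H}}

\begin{document}

\title[A short proof of the Kim--Rams--Wang formula]{A short proof of the Kim--Rams--Wang dimension formula for irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $\theta$ and a positive function $\varphi$ decreasing to zero, consider the set of all $y$ such that $\|n\theta-y\|<\varphi(n)$ for infinitely many $n\in\N$. Kim, Rams and Wang expressed its Hausdorff dimension as the critical exponent of a series. We give a short, self-contained proof of their theorem. The lower bound comes from Baire's theorem and a count of the orbit points in an arc; no Cantor subset or mass distribution is constructed.
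\end{abstract}

\keywords{Inhomogeneous Diophantine approximation; Irrational rotation; Hausdorff dimension; Baire category theorem.}

\subjclass[2020]{Primary 11K55, Secondary 11J71, 28A78}

\maketitle

\section{Introduction}

Fix an irrational $\theta$, and write $\|\cdot\|$ for the distance to the nearest integer. By Weyl's theorem (e.g., \cite{KN}), the orbit $\{n\theta\}_{n\ge1}$ visits every arc $I$ of the circle $S^1=\mathbb R/\mathbb Z$ with frequency equal to its length:
\begin{equation}\label{weyl}
\mu_n(I):=\frac1n\,\#\{1\le j\le n: j\theta\in I\}\longrightarrow |I| \qquad (n\to\infty).
\end{equation}
A finer question is how fast the orbit approaches a given point. For a non-increasing function $\varphi:\N\to(0,\infty)$ tending to zero, put
$$
E_\varphi(\theta)=\{y\in\mathbb R:\|n\theta-y\|<\varphi(n)\ \text{ for infinitely many } n\in\N\}.
$$
Fuchs and Kim \cite{FK} determined the Lebesgue measure of this set. When $\varphi(n)=n^{-\gamma}$ with $\gamma\ge1$, Bugeaud \cite{Bu} and Schmeling and Troubetzkoy \cite{ScTr} found that its Hausdorff dimension is $1/\gamma$ for every $\theta$.

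For general $\varphi$ the dimension varies with $\theta$, as Fan and Wu \cite{FanWu} observed. Denote by $q_k$ the denominators of the convergents of $\theta$, by $l_\varphi$ and $u_\varphi$ the lower and upper limits of $\log n/(-\log\varphi(n))$, and by $w$ the upper limit of $\log q_{k+1}/\log q_k$. For $u_\varphi\le1$, Xu (see \cite[Section~1]{KRW}) obtained
\begin{equation}\label{eq:Xu}
\limsup_{k\to\infty}\frac{\log q_k}{-\log\varphi(q_k)}\le\hdim E_\varphi(\theta)\le u_\varphi,
\end{equation}
and Liao and Rams \cite{LR} obtained
\begin{equation}\label{eq:LR}
\hdim E_\varphi(\theta)\ge\min\left\{u_\varphi,\ \max\Big\{l_\varphi,\frac{1+u_\varphi}{1+w}\Big\}\right\}.
\end{equation}

The exact value, for every $\theta$ and every $\varphi$ as above, is due to Kim, Rams and Wang.

\begin{theorem}[\cite{KRW}]\label{thm}
For $0<s\le1$ and $k\ge1$, put
\begin{equation}\label{Sk}
S_k(s)=\min_{q_k\le m<q_{k+1}}\left[q_k\left(\varphi(q_k)+\frac{m-q_k}{q_k}\|q_k\theta\|\right)^s+\sum_{n=m+1}^{q_{k+1}-1}\varphi(n)^s\right].
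\end{equation}
Then
$$
\hdim E_\varphi(\theta)=\inf\left\{s\in(0,1]:\sum_{k=1}^\infty S_k(s)<\infty\right\}.
$$
\end{theorem}

The infimum is read as $1$ if the series diverges for all $s\in(0,1]$. The integer $m$ attaining the minimum is called $q_{k,s}$ in \cite{KRW}.

Our purpose is to give a simpler proof of this theorem. Its difficulty lies in the lower bound. In \cite{KRW} that bound is split into three cases, and each is reduced to a variant of \cite[Proposition~2.3]{LR}, which computes the dimension of a Cantor set built along a rapidly increasing sequence of scales. The mass transference principle \cite{BV}, applied to the Fuchs--Kim criterion, does not always give the right value \cite[Section~2]{KRW}. For later work, see the survey \cite{HHL} and the paper of Kim and Neckrasov \cite{KiNe}, which gives separate sufficient conditions for zero and for infinite Hausdorff measure in any dimension.

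We argue in the opposite direction: we assume that $E_\varphi(\theta)$ is small and deduce that the series converges. Baire's theorem turns a cover of $E_\varphi(\theta)$ into a cover of all but finitely many of the balls $B(n\theta,\varphi(n))$ themselves. We then count how many of the points $\theta,\dots,n\theta$ this cover can hold, for one $n$ at a time, so successive scales never have to be fitted together. Apart from Baire's theorem and \eqref{weyl}, we use only the following standard facts on continued fractions (e.g., \cite{Kh}): for $k\ge1$,
\begin{equation}\label{cf}
q_{k+2}\ge2q_k,\qquad \|q_k\theta\|<\frac1{q_{k+1}},\qquad \|n\theta\|>\frac1{2q_k}\quad\text{for } 0<n<q_k.
\end{equation}

Several ingredients come from earlier work. The cover for the upper bound is that of \cite{KRW}. The two inequalities \eqref{good} below correspond to the exponents in \cite[Proposition~2.3]{LR}, and the choice of $m$ in Lemma~\ref{lem:sum} is adapted from Case~(iii) of \cite{KRW}. The principle that equidistribution and a uniform Frostman-type estimate force a limsup set to be large appears in Persson and Reeve \cite{PR}, following Falconer \cite{Fa}. Eriksson-Bique \cite{EB} and He \cite{He} bound the size of a limsup set through the Hausdorff content of the sets defining it. Lemma~\ref{lem:cover} is an elementary one-dimensional substitute for such theorems, none of which is used here.

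Section~\ref{sec:cover} contains that lemma, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm}. In Section~\ref{sec:bounds} we read off from the proof a formula for the dimension that involves no series, and recover \eqref{eq:Xu} and \eqref{eq:LR}.

\section{Covers of a limsup set}\label{sec:cover}

We write $\mathcal H^t$ for the $t$-dimensional Hausdorff measure.

\begin{lemma}\label{lem:cover}
Let $0<t\le1$, and let $B_1,B_2,\dots$ be open arcs of $S^1$ with $\mathcal H^t(\limsup B_n)=0$. Then there are an integer $N$ and a finite or infinite sequence of arcs $I_1,I_2,\dots$ with
$$
\sum_i|I_i|<1\qquad\text{and}\qquad\sum_i|I_i|^t<\infty,
$$
such that each $B_n$ with $n>N$ is contained in one of the $I_i$.
\end{lemma}

\begin{proof}
Cover $\limsup B_n$ by open arcs $U_1,U_2,\dots$ with $\sum_j|U_j|^t<1$. Then $\sum_j|U_j|<1$, so the closed set $F=S^1\setminus\bigcup_jU_j$ has positive Lebesgue measure. Let $K\subset F$ be the support of Lebesgue measure restricted to $F$. Thus $K$ is compact and nonempty, $F\setminus K$ is null, and every arc centered at a point of $K$ meets $K$ in positive measure.

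No point of $K$ lies in infinitely many $B_n$, so $K$ is the union of the closed sets $K\setminus\bigcup_{n>N}B_n$, $N\ge1$. By Baire's theorem, one of them has nonempty interior relative to $K$. Hence there are an integer $N$ and a closed arc $J\ne S^1$, centered at a point of $K$, such that $K\cap J$ misses every $B_n$ with $n>N$.

Let the $I_i$ be the components of $S^1\setminus(K\cap J)$. Each $B_n$ with $n>N$, being connected, lies in one of them, and
$$
\sum_i|I_i|=1-\mathrm{Leb}(K\cap J)<1.
$$
Put $U_0=S^1\setminus J$. Each of the arcs $U_0,U_1,\dots$ misses $K\cap J$, so it too lies in a single $I_i$. Together these arcs cover $\bigcup_iI_i$ apart from a subset of the null set $F\setminus K$. Therefore $|I_i|\le\sum_{j:\,U_j\subset I_i}|U_j|$, and the subadditivity of $x\mapsto x^t$ gives
\begin{equation*}
\sum_i|I_i|^t\le\sum_{j\ge0}|U_j|^t<2. \qedhere
\end{equation*}
\end{proof}

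\section{Proof of the main theorem}\label{sec:proof}

Replacing $\varphi$ by $\min\{\varphi,1/4\}$ changes only finitely many of its values, so we may assume $\varphi\le1/4$. As $E_\varphi(\theta)$ is $1$-periodic, it has the same dimension as
$$
E=\limsup_{n\to\infty}B_n\subset S^1,\qquad B_n=B(n\theta,\varphi(n)).
$$

\begin{proof}[Proof of the upper bound]
Suppose that $\sum_kS_k(s)<\infty$. Given $k$, let $m$ attain the minimum in \eqref{Sk}, and sort the integers $n\in[q_k,m]$ into residue classes modulo $q_k$. Adding $q_k$ to $n$ moves $n\theta$ by a distance $\|q_k\theta\|$, so the union of the balls $B_n$ in one class has diameter at most
$$
2\varphi(q_k)+\frac{m-q_k}{q_k}\|q_k\theta\|.
$$
These unions, together with the balls $B_n$ for $m<n<q_{k+1}$, cover $\bigcup_{q_k\le n<q_{k+1}}B_n$, and the $s$-th powers of their diameters add up to at most $2S_k(s)$. The sets obtained from all $k\ge k_0$ cover $E$. Letting $k_0\to\infty$, we get $\mathcal H^s(E)=0$ and so $\hdim E\le s$.
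\end{proof}

For $q_k<n\le q_{k+1}$, put
$$
L_n=\frac{n}{q_kq_{k+1}}.
$$
Given $0<t\le1$, we call such an $n$ \emph{$t$-good} if
\begin{equation}\label{good}
n\,\varphi(n)^t\ge1\qquad\text{and}\qquad q_kL_n^t\ge1.
\end{equation}
The points $\theta,\dots,n\theta$ form $q_k$ clusters of length at most $L_n$, so \eqref{good} says that it is expensive to cover ball by ball and also to cover cluster by cluster. Note that the second inequality always holds when $n$ is the denominator $q_{k+1}$, since then $L_n=1/q_k$.

\begin{lemma}\label{lem:count}
If $\mathcal H^t(E)=0$, then only finitely many integers are $t$-good.
\end{lemma}

\begin{proof}
Let $n\in(q_k,q_{k+1}]$ be $t$-good, and let $I$ be an arc with $|I|\ge\varphi(n)$. By \eqref{cf}, any $q_k$ consecutive points of the orbit are more than $1/(2q_k)$ apart, so at most $1+2q_k|I|$ of them lie in $I$. The same holds with $k+1$ in place of $k$. Now $\{1,\dots,n\}$ is covered by at most $2n/q_k$ blocks of $q_k$ consecutive integers, and also by one block of $q_{k+1}$. Hence
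$$
\mu_n(I)\le4|I|+\frac2{q_k}\qquad\text{and}\qquad\mu_n(I)\le\frac1n+\frac2{q_k}\cdot\frac{|I|}{L_n}.
$$
Using $\min\{1,x\}\le x^t$ and then \eqref{good}, we obtain
\begin{equation}\label{count}
\mu_n(I)\le\frac1n+4|I|+\frac{2|I|^t}{q_kL_n^t}\le\varphi(n)^t+6|I|^t\le7|I|^t.
\end{equation}

Take $N$ and the arcs $I_i$ from Lemma~\ref{lem:cover}. Each point $j\theta$ with $N<j\le n$ lies in an arc $I_i\supset B_j$, and this arc has length at least $\varphi(j)\ge\varphi(n)$. So \eqref{count} gives, for every $M$ and every $t$-good $n>N$,
$$
\frac{n-N}{n}\le\sum_{i:\,|I_i|\ge\varphi(n)}\mu_n(I_i)\le\sum_{i\le M}\mu_n(I_i)+7\sum_{i>M}|I_i|^t.
$$
If there were infinitely many $t$-good $n$, we could let $n\to\infty$ along them, using \eqref{weyl}, and then let $M\to\infty$. This would give $1\le\sum_i|I_i|$, contrary to the choice of the $I_i$.
\end{proof}

\begin{lemma}\label{lem:sum}
If only finitely many integers are $t$-good, then $\sum_kS_k(s)<\infty$ whenever $t<s\le1$.
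\end{lemma}

\begin{proof}
Let $k\ge2$ be so large that no $n\ge q_k$ is $t$-good. Being a denominator, $q_k$ can fail only the first condition of \eqref{good}, so $\varphi(q_k)<q_k^{-1/t}$.

Let $m$ be the largest integer in $(q_k,q_{k+1})$ with $m\varphi(m)^t\ge1$, or $m=q_k$ if there is none. Then $\varphi(n)<n^{-1/t}$ for $m<n<q_{k+1}$. Moreover,
$$
\frac{m-q_k}{q_k}\|q_k\theta\|<q_k^{-1/t}.
$$
This is trivial if $m=q_k$. Otherwise the left side is less than $L_m$ by \eqref{cf}, and $L_m<q_k^{-1/t}$ because $m$ must fail the second condition of \eqref{good}. Inserting this $m$ in \eqref{Sk}, we find
$$
S_k(s)\le2q_k^{1-s/t}+\sum_{q_k<n<q_{k+1}}n^{-s/t}.
$$
The right side is summable over $k$, since $s/t>1$ and $q_{k+2}\ge2q_k$.
\end{proof}

\begin{proof}[Proof of the lower bound]
There is nothing to prove if $\hdim E=1$. Otherwise let $\hdim E<s\le1$, and choose $t$ with $\hdim E<t<s$. Then $\mathcal H^t(E)=0$, so $\sum_kS_k(s)<\infty$ by Lemmas~\ref{lem:count} and~\ref{lem:sum}. Hence the infimum in Theorem~\ref{thm} is at most $\hdim E$.
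\end{proof}

\section{A formula and bounds for the dimension}\label{sec:bounds}

The proof of Theorem~\ref{thm} is complete. It also shows that the dimension can be computed without the series.

\begin{corollary}\label{cor:formula}
With $k=k(n)$ defined by $q_k<n\le q_{k+1}$,
$$
\hdim E_\varphi(\theta)=\limsup_{n\to\infty}\ \min\left\{\frac{\log n}{-\log\varphi(n)},\ \frac{\log q_k}{\log(q_kq_{k+1}/n)}\right\}.
$$
\end{corollary}

\begin{proof}
Call the minimum $d_n$, and put $d=\limsup d_n$. For large $n$ we have $0<d_n\le1$, and $n$ is $t$-good exactly when $d_n\ge t$. Lemma~\ref{lem:count} rules out $\hdim E<t<d$. Lemma~\ref{lem:sum} and the upper bound rule out $d<t<s<\hdim E$. Hence $\hdim E=d$.
\end{proof}

\begin{corollary}[Xu; Liao and Rams \cite{LR}]
If $u_\varphi\le1$, then \eqref{eq:Xu} and \eqref{eq:LR} hold.
\end{corollary}

\begin{proof}
The first entry of the minimum in Corollary~\ref{cor:formula} gives $\hdim E\le u_\varphi$, and the second entry equals $1$ at $n=q_{k+1}$. This proves \eqref{eq:Xu}, and in particular $\hdim E\ge l_\varphi$.

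It remains to show that $\hdim E\ge t$ when $0<t<\min\{u_\varphi,(1+u_\varphi)/(1+w)\}$. Choose $v\in(t,u_\varphi)$ and $w'>w$ with $t(1+w')<1+v$. There are arbitrarily large $n$ with $\varphi(n)\ge n^{-1/v}$; take one, with $k=k(n)$ so large that $q_{k+1}\le q_k^{w'}$. If $n\le q_k^{v/t}$, then $\varphi(q_k)\ge\varphi(n)\ge q_k^{-1/t}$, so $q_k$ is $t$-good. If $n>q_k^{v/t}$, then $L_n\ge q_k^{v/t-1-w'}\ge q_k^{-1/t}$, so $n$ is $t$-good. Thus infinitely many integers are $t$-good, and Lemma~\ref{lem:count} gives $\hdim E\ge t$.
\end{proof}

\end{document}
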